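\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\nx}{\operatorname{next}}
\newcommand{\rr}{\boldsymbol{r}}

\begin{document}

\title{Online Bandwidth Allocation by a Single Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the OVSF code reallocation problem, disjoint complete subtrees of a complete
binary tree are requested and released online. Allocated subtrees may be moved
to make room for new ones, and the aim is to move few of them.

Fori\v{s}ek et al.\ \cite{F+07} proved that an amortized constant number of
moves per request suffices, which gives an $O(1)$-competitive algorithm. We give
a short, self-contained proof of their theorem. A single loop computes an
allocation from the sizes currently requested, with no regard to the past, and
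its outputs on two inputs that differ by one request differ in at most four
positions. The bound therefore holds for each request separately, provided that
moves are allowed during deletions. The algorithm is deterministic and needs no
spare bandwidth.

\vskip 3mm
\noindent
{\bf Classification:} Algorithms and data structures
\end{abstract}

\section{Introduction and motivation}

The users of a W-CDMA mobile network share a channel by transmitting with
mutually orthogonal codes. In the Orthogonal Variable Spreading Factor (OVSF)
scheme, the codes are the vertices of a complete binary tree of height $n$. A
vertex carries twice the bandwidth of each of its children, and two codes can be
used together unless they lie on a common root-to-leaf path. As users come and
go, the unused bandwidth may become so scattered that a newcomer can be admitted
only if other users change their codes. Such changes are expensive.

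Erlebach et al.\ \cite{E+04} proposed the online problem of minimizing their
number, and placed its competitive ratio between $1.5$ and $O(n)$. Fori\v{s}ek et
al.\ \cite{F+07} obtained a constant ratio. Their proof describes a class of
well-structured assignments, restores this structure by separate procedures for
insertion and deletion, verifies each procedure by a long case analysis, and
pays for cascades of moves with coins kept on the free parts of the tree. Chin,
Ting and Zhang \cite{CTZ10} then gave a $10$-competitive algorithm with constant
worst-case cost per request. Miyazaki and Okamoto \cite{MO09} lowered the ratio
to $7$ and raised the lower bound to $2$. These two algorithms also repair a
structured assignment after insertions and deletions.

In this paper we prove the theorem of \cite{F+07} without any repair procedure.
We define one assignment for each collection of requested sizes, check that it
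is legal (Theorem~\ref{thm:correct}), and show that one additional request
hardly changes it (Lemma~\ref{lem:stable}). The same lemma, read backwards,
handles deletions. We never need to describe what the assignments look like.
The resulting bound is $4$ reassignments per request and the competitive ratio
is $8$ (Theorem~\ref{thm:main}). Thus the contribution is the simpler algorithm
and proof; the ratio of \cite{MO09} is not improved.

\section{Problem definition}

We use the model and terminology of \cite{F+07}. The levels of the tree are
numbered from $0$ at the leaves to $n$ at the root. A {\em request vector}
$\rr=(r_0,\ldots,r_n)$ lists how many codes are wanted at each level. A {\em code
assignment} for $\rr$ is a set $F$ of vertices, $r_i$ of them at level $i$, none
of which is an ancestor of another. We assume only that the bandwidth is never
exceeded, that is, that every request vector satisfies
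\begin{equation}\label{eq:capacity}
\sum_{i=0}^n r_i2^i\le 2^n .
\end{equation}

Let $\rr_t$ and $F_t$ be the request vector and the code assignment after $t$
requests, with $F_0=\emptyset$. The next request is one of the following.

\begin{itemize}
\item[{\bf A)}] {\bf Insertion at level $i$.} The entry $r_i$ grows by one, and
the algorithm chooses a code assignment $F_{t+1}$ for the new vector.
\item[{\bf B')}] {\bf Deletion of a vertex $v\in F_t$.} The entry for the level
of $v$ drops by one, and $F_{t+1}=F_t\setminus\{v\}$.
\end{itemize}

The {\em cost} of the request, or its number of reassignments, is
$|F_{t+1}\setminus F_t|$. This includes the code given to a new user. An online
algorithm is {\em $c$-competitive} if on every sequence of requests its total
cost is at most $c$ times that of the best offline algorithm. The analysis in
\cite{F+07} is carried out with B') replaced by another rule:

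\begin{itemize}
\item[{\bf B)}] {\bf Deletion at level $i$.} The entry $r_i$ drops by one, and
the algorithm chooses a code assignment $F_{t+1}$ for the new vector.
\end{itemize}

\noindent
We shall treat both versions.

The same model describes a binary buddy memory allocator \cite{K65} that may move
its blocks \cite{DCC05}. An allocator whose layout does not depend on the order
of past operations is called {\em history independent} \cite{NT01}. The general
plan of fixing such a layout and comparing it on neighboring inputs is well
known. Kuszmaul \cite{K23}, for example, uses it for randomized storage
allocation, in a model with spare memory where the cost is the volume moved.

\section{The algorithm}

Number the leaves $0,\ldots,2^n-1$ from left to right. The leaves below a vertex
of level $l$ form an interval $[s,s+x)$, where $x=2^l$ and $s$ is a multiple of
$x$. We call an assigned vertex a {\em pebble} of {\em size} $x$ at {\em
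position} $s$. A code assignment is then a family of disjoint pebbles inside
$[0,2^n)$, each of which is {\em aligned}: its size divides its position.

The algorithm of \cite{E+04} keeps the pebbles sorted by size. Its weakness is
that one new small pebble can push aside a pebble of every larger size. The
remedy, due to \cite{F+07}, is to let an occasional small pebble stand behind
larger ones; these are the ``white'' pebbles of that paper. We keep this idea,
and obtain all such exceptions from a single swap rule.

\subsection{Procedure {\sc Layout}}

Write $\nx(p,x)$ for the least multiple of $x$ that is strictly greater than
$p$, so that
\begin{equation}\label{eq:next}
p<\nx(p,x)\le p+x .
\end{equation}
Procedure {\sc Layout} (Algorithm~\ref{alg:layout}) fills an array $A$ indexed by
the non-negative integers. The cell $A[s]$ holds the size of the pebble at
position $s$, or $0$ if no pebble starts there. The {\em pointer} $p$ is the
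position of the rightmost pebble. Its initial value $-\frac12$ is a multiple of
no size, so the first pebble simply goes to position $0$.

\begin{algorithm}[ht]
\caption{Procedure {\sc Layout}: places $r_i$ pebbles of size $2^i$ for every $i$.}
\label{alg:layout}
\begin{algorithmic}[1]
\State set all cells of $A$ to $0$, and $p:=-\frac12$
\For{each pebble size $x$, with multiplicity, in non-decreasing order}
  \State $q:=\nx(p,x)$
  \State $A[q]:=x$
  \State {\bf if} $x$ divides $p$ {\bf then} swap $A[p]$ and $A[q]$
  \State $p:=q$
\EndFor
\end{algorithmic}
\end{algorithm}

In words, each pebble is appended on the right, and then trades positions with
its left neighbor if alignment permits. Let $L(\rr)$ be the resulting set of
pebbles. The whole online algorithm is this:
\begin{center}
{\em Whenever the rules allow a choice of $F_{t+1}$, take $F_{t+1}=L(\rr_{t+1})$.}
\end{center}

\begin{theorem}\label{thm:correct}
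If $\rr$ satisfies \eqref{eq:capacity}, then $L(\rr)$ is a code assignment for
$\rr$.
\end{theorem}

\begin{proof}
We claim that after each iteration the pebbles processed so far are aligned and
disjoint, and the rightmost one starts at $p$. This is clear after the first
iteration. In a later one, let $h=A[p]$. The sizes are sorted powers of two, so
$h$ divides $x$. Hence $h$ divides both $p$ and $q$, which gives $q\ge p+h$. The
new pebble $[q,q+x)$ is thus aligned and lies to the right of all the others. If
the swap is made, then $q=p+x$ and the last two pebbles become $[p,q)$ and
$[q,q+h)$. These are aligned and disjoint, and all other pebbles lie in $[0,p)$.
This proves the claim.

The pointer starts below $0$, and by \eqref{eq:next} each pebble advances it by
at most its own size. By \eqref{eq:capacity} it stays below $2^n$. So every
pebble starts below $2^n$, and being aligned, it is contained in $[0,2^n)$.
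\end{proof}

\section{Complexity}

It remains to compare the layouts of two request vectors that differ by one
pebble. We run the procedure on both, side by side. The run with the extra
pebble stays one step ahead for a while, and if the other run catches up, the two
act identically from then on. Differences are created only by the extra pebble
and at the moment of catching up.

\begin{lemma}\label{lem:stable}
Let $\rr'$ be obtained from $\rr$ by adding one pebble. Then
\[
|L(\rr')\setminus L(\rr)|\le4
\qquad\text{and}\qquad
|L(\rr)\setminus L(\rr')|\le3 .
\]
\end{lemma}

\begin{proof}
Let $A,p$ and $A',p'$ be the variables of the runs on $\rr$ and $\rr'$. Let $z$
be the size of the extra pebble, and regard it as the last pebble of its size, so
that all later sizes exceed $z$. Just before this pebble the runs have the same
array and the same pointer $p_0$. After the primed run has processed it, the
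following invariants hold, where $x$ denotes the size most recently processed by
the primed run.

\begin{itemize}
\item[{\bf P1:}] $p'=\nx(p,x)$.
\item[{\bf P2:}] If $x>z$, then $A[p]=x$.
\item[{\bf P3:}] $A$ and $A'$ agree outside $\{p_0,p'\}$.
\end{itemize}

Suppose that they hold, and let both runs process the next size $y$. Since $x$
divides $y$, {\bf P1} shows that no multiple of $y$ lies strictly between $p$ and
$p'$.

\vskip 2mm
\noindent
{\bf Case 1: $y$ divides $p'$.}
Then $\nx(p,y)=p'$, so the unprimed run writes $y$ into cell $p'$. Its swap, if
made, changes nothing: when $y$ also divides $p$ we have $y\le p'-p\le x$, hence
$x=y>z$, and $A[p]=y$ by {\bf P2}. The primed run writes $y$ into cell $p'+y$ and
swaps it into cell $p'$. Both arrays now hold $y$ in cell $p'$, and the only other
cell that has changed is $p'+y$. The new pointers are $p'$ and $p'+y$, so
{\bf P1}--{\bf P3} hold again.

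\vskip 2mm
\noindent
{\bf Case 2: $y$ does not divide $p'$.}
Then both runs compute the same $q=\nx(p,y)=\nx(p',y)$, and afterwards the arrays
agree outside $\{p_0,p,p',q\}$, where $p,p'$ are the old pointers. From now on the
pointers are equal, so the runs write the same values into the same cells and
swap the same pairs of cells. Neither operation increases the number of cells in
which the arrays differ.

\vskip 2mm
Thus Case 1 repeats until the input ends or Case 2 occurs, and either way the
final arrays differ in at most four cells. Each pebble of
$L(\rr')\setminus L(\rr)$ starts at a different one of these cells, which proves
the first bound. The second follows from $|L(\rr')|=|L(\rr)|+1$.
\end{proof}

The following example, with $n=5$, goes through both cases and attains both
bounds. The table lists the non-zero cells of the final arrays.
\[
\begin{array}{l|cccccc}
\text{position}          &0&2&4&8&12&16\\ \hline
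\text{sizes }1,2,4,4,8   &2&1&4&8&  &4\\
\text{sizes }1,2,2,4,4,8 &2&2&4&4&1 &8
\end{array}
\]

The main theorem now follows. For rule B') we postpone the moves of a deletion
until the next insertion, as is done in \cite{F+07}.

\begin{theorem}\label{thm:main}
For every $n$, the algorithm serves every sequence of requests that respects
\eqref{eq:capacity}. Under rules A) and B), each insertion costs at most $4$ and
each deletion at most $3$. Under rules A) and B'), any $m$ requests cost at most
$4m$ in total, counted from the empty tree. In both versions the algorithm is
$8$-competitive.
\end{theorem}

\begin{proof}
The assignments are legal by Theorem~\ref{thm:correct}, and the bounds for rules
A) and B) are those of Lemma~\ref{lem:stable}.

For rules A) and B'), put $d_t=|L(\rr_t)\setminus F_t|$, so that $d_0=0$ and
\[
|L(\rr_{t+1})\setminus F_t|\le|L(\rr_{t+1})\setminus L(\rr_t)|+d_t .
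\]
By Lemma~\ref{lem:stable}, an insertion costs at most $4+d_t$, and it leaves
$d_{t+1}=0$. A deletion costs nothing and removes one vertex from $F_t$, so it
leaves $d_{t+1}\le3+d_t+1$. In both cases the cost is at most $4+d_t-d_{t+1}$, and
summing over $t$ gives at most $4m$.

Finally, the tree starts empty, so at least $m/2$ of the $m$ requests are
insertions. Every algorithm pays at least $1$ for each of them, and the ratio is
at most $8$.
\end{proof}

\section{Conclusion}

A sorted sweep with one conditional swap is enough to maintain an OVSF code
assignment with a constant number of reassignments per request, even when the tree
is completely full. The proofs use only that each size divides every larger size
and the total bandwidth. They therefore apply, with the same constants, to any
complete tree in which the number of children of a vertex depends only on its
level.

The constant $4$ is exact for our layout, as the example shows. We do not know
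whether some other assignment that depends only on the request vector achieves
$3$. By the proof of Theorem~\ref{thm:main}, this would give a $6$-competitive
algorithm.

\end{document}
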